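# Oriented cycles and bispindles in strong digraphs of large chromatic number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every strongly connected digraph with chromatic number greater than $21n/2$ contains a subdivision of every oriented cycle on $n$ vertices. This settles a conjecture of Cohen, Havet, Lochet and Nisse, with a bound that is optimal up to a constant factor. Even for cycles with two blocks, the best previous general bound was quadratic. We also prove the conjecture of Cohen, Havet, Lochet and Lopes on subdivisions of $(2+1)$-bispindles.

## 1. Introduction

The chromatic number $\chi(D)$ of a digraph $D$ is that of its underlying graph. A *subdivision* of a digraph is obtained by replacing its arcs by internally disjoint directed paths (*dipaths*). A *block* of an oriented path or cycle is a maximal directed subpath. We write $C(k_1,\dots,k_{2t})$ for the oriented cycle with consecutive blocks of lengths $k_1,\dots,k_{2t}$.

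Bondy [8] proved that every strongly connected (*strong*) digraph $D$ with at least two vertices has a directed cycle of length at least $\chi(D)$. The following extension was proposed in [9]; this formulation is from [10].

**Conjecture A** (Cohen, Havet, Lochet, Nisse). *For every oriented cycle $C$, every strong digraph of sufficiently large chromatic number contains a subdivision of $C$.*

The *$(2+1)$-bispindle* $B(k_1,k_2;k_3)$ consists of three internally disjoint dipaths: two from $x$ to $y$, of lengths $k_1$ and $k_2$, and one from $y$ to $x$, of length $k_3$.

**Conjecture B** (Cohen, Havet, Lochet, Lopes [10]). *For all $k_1,k_2,k_3$, every strong digraph of sufficiently large chromatic number contains a subdivision of $B(k_1,k_2;k_3)$.*

### Previous results

Apart from directed cycles, Conjecture A was known in the following cases.

* **Two blocks.** A quartic bound was proved in [9]. Kim, Kim, Ma and Park [13] showed that a strong digraph with no subdivision of $C(k,\ell)$, where $k\ge\max(\ell,2)$, has $\chi\le 2(2k-3)(k+2\ell-1)$. See [17] for a recent account.
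* **Some cycles with four blocks.** These are $C(1,1,1,1)$ [9], $C(k,1,1,1)$ (Al-Mniny, improved by Mohsen [15]), and $C(k_1,1,k_3,1)$ (Al-Mniny and Zayat [5]).
* **One family with six blocks.** This is $C(k,1,1,1,1,1)$ (Ayoub, Zayat and Al-Mniny [6]).

For Hamiltonian host digraphs, El Joubbeh [11] proved a linear bound for all oriented cycles, and the exact bound for two blocks is known [13, 17]. For general strong digraphs, to our knowledge, even the case $C(2,2,2,2)$ was open.

Conjecture B was proved for $k_2=1$ in [10], with a superexponential bound. Hamiltonian hosts are treated in [4], and the case $k_3=1$ is the subject of [3].

### New results

Fix a direction of traversal of an oriented path or cycle, so that each arc is *forward* or *backward*.

**Theorem 1.** *Let $C$ be an oriented cycle with $p\ge1$ forward arcs and $q$ backward arcs. Every strong digraph $D$ with $\chi(D)>3p+18q$ contains a subdivision of $C$ in which only forward arcs are subdivided.*

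If $C$ has $n$ vertices, we can choose the direction so that $q\le n/2$. Then $\chi(D)>21n/2$ suffices. The complete digraph on $n-1$ vertices shows that linear growth is necessary.

**Theorem 2.** *Let $k=\max(k_1,k_2,k_3,2)$. Every strong digraph $D$ with $\chi(D)>6k^2+30k$ contains a subdivision of $B(k_1,k_2;k_3)$.*

Thus both conjectures hold. We do not know whether Theorem 2 holds with a linear bound.

Call a digraph $F$ *forced* if every strong digraph of sufficiently large chromatic number contains a subdivision of $F$. Theorem 2 completes the following classification.

**Corollary 3.** *Let $F$ be a strong digraph with at least one arc. All subdivisions of $F$ are forced if and only if $F$ is a directed cycle or a $(2+1)$-bispindle.*

Several earlier proofs, such as those in [6, 15], use only a spanning out-tree of the host. That hypothesis is not enough in general.

**Proposition 4.** *There are acyclic digraphs with a spanning out-tree and arbitrarily large chromatic number in which every oriented cycle has a block of length one.*

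### Method

Our starting point is an idea that Picasarri-Arrieta and Rambaud [16] use for digraphs of large dichromatic number and large digirth. They peel off a maximal acyclic set, which costs one colour. Every remaining vertex then has a long dipath attached to it inside the peeled set, and they continue in the remainder. Cycles are closed through a reserved part of the digraph, using a lemma of [1]. Related peeling arguments for oriented trees appear in [7].

For the chromatic number, a maximal acyclic set can cost arbitrarily many colours. We therefore attach long dipaths only to a set of vertices *from which the whole remainder is reachable*. With this relaxation, dipaths of length $k$ cost only $6k$ colours (Lemma 9). To close cycles, we split the digraph into layers using minimal strong extensions (Lemma 6).

## 2. Root sets and layers

Digraphs are finite and have no loops or parallel arcs. Opposite arcs are allowed. For a vertex set $X$, we write $\chi(X)$ for the chromatic number of the subdigraph it induces. We call $X$ *strong* if it is nonempty and induces a strong subdigraph. The sets $N^+(X)$ and $N^-(X)$ consist of the out-neighbours and in-neighbours of $X$ that lie outside $X$. The length of a path is its number of arcs, and may be zero.

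A set $R\subseteq V(G)$ is a *root set* of a digraph $G$ if every vertex of $G$ is reachable from $R$. The empty set is a root set of the empty digraph.

The first lemma is the standard "final forest" proof of the Gallai–Roy theorem; see [2, 12].

**Lemma 5.** *Let $R$ be a root set of $G$. Then $G$ has a spanning out-forest, with all roots in $R$, in which the vertices of each depth form a stable set. In particular, if no dipath of length $k$ starts in $R$, then $\chi(G)\le k$.*

*Proof.* Among the spanning out-forests with all roots in $R$, choose one maximising the sum of the depths. Suppose that $uv$ is an arc between vertices of equal depth. Then $u$ is not a descendant of $v$. Delete the forest arc entering $v$, if there is one, and add $uv$. This increases the sum, a contradiction. ∎

Let $D$ be strong and let $S$ be a strong set. A set $W$ disjoint from $S$ is an *in-layer over $S$* if $S\cup W$ is inclusion-minimal among the strong sets containing $S\cup N^-(S)$. An *out-layer* is defined in the same way with $N^+(S)$. It is an in-layer of the converse digraph, in which all arcs are reversed.

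**Lemma 6.** *Let $D$ be strong.*

1. *If $c\ge1$ and $\chi(D)>3c$, then $D$ has an in-layer or an out-layer $W$ with $\chi(W)>c$.*
2. *Let $W$ be an in-layer over $S$. Put $R=W\cap N^+(S)$ and $Y=N^-(S)\subseteq W$. Then $R$ is a root set of $D[W]$. Moreover, if $Y\subseteq U\subseteq W$ and $R\cap U$ is a root set of $D[U]$, then $U=W$.*

*Proof.* (1) Let $S_0=W_0$ consist of one vertex. For $i\ge1$, let $W_i$ be an in-layer over $S_{i-1}$ if $i$ is odd, and an out-layer over $S_{i-1}$ if $i$ is even. Put $S_i=S_{i-1}\cup W_i$. Since $D$ is strong, these layers exist and are nonempty until $S_i=V(D)$.

Every in-neighbour and every out-neighbour of $S_i$ lies in $S_{i+2}$. Hence no arc joins $W_i$ and $W_j$ when $|i-j|\ge3$. Using one palette for each residue of $i$ modulo $3$ gives $\chi(D)\le3\max_i\chi(W_i)$. As $\chi(W_0)=1$, the claim follows.

(2) The set $R$ is a root set because $S\cup W$ is strong. Given $U$, choose for each $y\in Y$ a dipath in $D[U]$ from $R$ to $y$. These dipaths together with $S$ form a strong set that contains $S\cup Y$ and lies in $S\cup U$. Minimality gives $U=W$. ∎

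## 3. Peeling

Let $R$ be a root set of $G$. A *peeling* of $(G,R)$ is a pair $(A,R')$ of disjoint vertex sets such that

* $R\cap A$ is a root set of $G[A]$;
* $R'$ is a root set of $G-A$;
* $R'\subseteq R\cup N^+(A)$.

We allow $A=V(G)$ and $R'=\emptyset$.

Peelings compose. If $(A,R')$ is a peeling of $(G,R)$ and $(A',R'')$ is a peeling of $(G-A,R')$, then $(A\cup A',R'')$ is a peeling of $(G,R)$. Indeed, every vertex of $A'$ is reachable within $A'$ from $R'\cap A'$, and every vertex of $R'$ lies in $R$ or has an in-neighbour in $A$. This gives the first condition, and the other two are immediate.

**Lemma 7** (forward step). *Let $R$ be a root set of $G$ and let $k\ge1$. There is a peeling $(A,R')$ with $\chi(A)\le k$ such that, for each $b\in R'$, some dipath of length $k$ from $R$ to $b$ has all its vertices except $b$ in $A$.*

*Proof.* In the forest of Lemma 5, let $A$ consist of the vertices of depth less than $k$, and let $R'$ consist of those of depth $k$. ∎

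The backward step is the main difficulty. Say that a vertex $v\notin A$ has a *$k$-tail into $A$* if some dipath of length $k$ starts at $v$ and has all its other vertices in $A$. We first treat strong digraphs. The device of extending a maximal strong set by an ear is also used by Mészáros and Steiner [14].

**Lemma 8.** *Let $K$ be a strong digraph and let $k\ge1$. There are a set $A\subseteq V(K)$ with $\chi(A)\le2k$ and a root set $R'$ of $K-A$ such that every vertex of $R'$ has a $k$-tail into $A$.*

*Proof.* If $K$ has no dipath of length $k$, then $\chi(K)\le k$, and we take $A=V(K)$.

Otherwise, choose an inclusion-maximal strong set $S$ such that some $s\in S$ has a $k$-tail into $V(K)\setminus S$. Such a set exists, since some singleton has this property. Let $e_1\dots e_m$ be a shortest dipath in $K-S$ from $N^+(S)$ to $N^-(S)$. It exists because $K$ is strong. By its choice, there is no arc $e_ie_j$ with $j>i+1$.

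Put $S^*=S\cup\{e_1,\dots,e_m\}$ and $X=V(K)\setminus S^*$. The set $S^*$ is strong, so by maximality no vertex of $S^*$ has a $k$-tail into $X$. Thus no dipath of length $k-1$ in $K[X]$ starts in $N^+(S^*)$, which is a root set of $K[X]$. Lemma 5 gives
$$\chi(X)\le k-1 .$$

Let $t\le m$ be largest such that no $e_i$ with $i\le t$ has a $k$-tail into $\{e_1,\dots,e_{i-1}\}$. Put $E=\{e_1,\dots,e_t\}$ and $A=X\cup E$.

The strong components of $K[E]$ are intervals of the dipath $e_1\dots e_t$. The last vertex of such an interval reaches the whole interval but starts no dipath of length $k$ in it. By Lemma 5, each component is $k$-colourable. The only arcs between different components are the arcs $e_ie_{i+1}$ joining consecutive intervals. Permuting colours in successive intervals gives $\chi(E)\le\max(k,2)\le k+1$. Hence $\chi(A)\le2k$.

If $t=m$, then $K-A=K[S]$, and we take $R'=\{s\}$.

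If $t<m$, then $e_{t+1}$ has a $k$-tail into $E$, so $t\ge k$. Let $s'\in S$ be an in-neighbour of $e_1$. Then $s'e_1\dots e_k$ is a $k$-tail into $A$. Since $V(K)\setminus A=S\cup\{e_{t+1},\dots,e_m\}$, we can take $R'=\{s',e_{t+1}\}$. ∎

**Lemma 9** (backward step). *Let $R$ be a root set of $G$ and let $k\ge1$. There is a peeling $(A,R')$ with $\chi(A)\le6k$ and the following property. For each $b\in R'$ there are a vertex $x$, a dipath $P$ from $R$ to $x$, and a dipath $Q$ of length $k$ from $b$ to $x$, such that*
$$V(P)\cap V(Q)=\{x\}\qquad\text{and}\qquad V(P\cup Q)\setminus\{b\}\subseteq A .$$

*Proof.* Let $d(v)$ be the distance from $R$ to $v$. Let $H$ be the spanning subdigraph of $G$ formed by the arcs $uv$ with $d(v)\le d(u)$. Every other arc $uv$ of $G$ has $d(v)=d(u)+1$.

Let $K_1,\dots,K_m$ be the vertex sets of the strong components of $H$. The function $d$ is constant on each $K_i$, so $H[K_i]=G[K_i]$. Number the components in nondecreasing order of $d$, breaking ties so that every arc of $H$ between different components goes from a later component to an earlier one.

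**Construction.** Starting from $A_0=R_0=\emptyset$, we construct increasing sequences of sets $A_i$ and $R_i$, which at stage $i$ receive new vertices only from $K_i$. The sets $A_i$ and $R_i$ are disjoint. Let $Z_i$ be the set of vertices reachable from $R_i$ in $G-A_i$. We maintain the following properties.

* (a) $K_1\cup\dots\cup K_i\subseteq A_i\cup Z_i$.
* (b) Every $v\in A_i\cup R_i$ with $d(v)>0$ has an in-neighbour $u\in A_i$ with $d(u)=d(v)-1$.
* (c) Every vertex of $R_i$ has a $k$-tail into $A_i$ in $H$.

Consider stage $i$. The set $K_i$ is strong and disjoint from $A_{i-1}$. It is therefore either contained in $Z_{i-1}$ or disjoint from it. Apply the first case below that holds.

1. If $K_i\subseteq Z_{i-1}$, change nothing.
2. If some $v\in K_i$ has a $k$-tail into $A_{i-1}$ in $H$, put $A_i=A_{i-1}$ and $R_i=R_{i-1}\cup\{v\}$.
3. Otherwise, apply Lemma 8 to $H[K_i]$, and add the two resulting sets to $A_{i-1}$ and $R_{i-1}$ respectively.

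No vertex of $Z_{i-1}$ is added to $A_i$, so $Z_{i-1}\subseteq Z_i$. In each case $K_i\subseteq A_i\cup Z_i$, so (a) holds. Property (c) holds by construction.

For (b), suppose that Case 2 or 3 applies, and let $v\in K_i$ have $d(v)>0$. Choose an in-neighbour $u$ of $v$ with $d(u)=d(v)-1$. It lies in an earlier component, so $u\in A_{i-1}\cup Z_{i-1}$. If $u\in Z_{i-1}$, then also $v\in Z_{i-1}$, which is impossible in these cases. Hence $u\in A_{i-1}$, proving (b).

Put $A=A_m$ and $R'=R_m$. By (a) and (b), this is a peeling.

**The paths.** Given $b\in R'$, let $Q$ be the $k$-tail from (c), and let $x$ be its last vertex. Since $Q\subseteq H$, all its vertices satisfy $d\ge d(x)$. By (b), there is a dipath $P$ in $G[A]$ from $R$ to $x$ on which all vertices except $x$ satisfy $d<d(x)$. So $P$ and $Q$ meet only in $x$.

**The colouring.** Let $L$ be the set of vertices that start a dipath of length $k-1$ in $H[A]$. Lemma 5 gives $\chi(H[A\setminus L])\le k-1$.

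We claim that no arc of $H[L]$ joins two different sets $K_i$. Suppose that $uv$ is such an arc, with $u\in K_i$, $v\in K_j$ and $j<i$. A dipath of length $k-1$ from $v$ in $H[A]$ lies in $A\cap(K_1\cup\dots\cup K_j)\subseteq A_{i-1}$. Thus $u$ has a $k$-tail into $A_{i-1}$ in $H$, and Case 3 was not used at stage $i$. This contradicts $u\in A\cap K_i$.

It follows that $\chi(H[L])\le\max_i\chi(A\cap K_i)\le2k$, and so $\chi(H[A])\le3k$. Pair a proper colouring of $H[A]$ with the parity of $d$. This is a proper colouring of $G[A]$ with at most $6k$ colours. ∎

**Proposition 10.** *Let $R$ be a root set of $G$. Let $P$ be an oriented path with $p$ forward arcs and $q$ backward arcs, whose first arc is forward. There is a peeling $(A,R')$ with $\chi(A)\le p+6q$ such that, for every $b\in R'$, the digraph $G$ contains a subdivision of $P$ that*

* *starts in $R$ and ends at $b$;*
* *has all its vertices except $b$ in $A$;*
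* *has only forward arcs subdivided.*

*Proof.* Let the blocks of $P$ have lengths $k_1,\dots,k_m$. Put $G_0=G$ and $R_0=R$. For $i=1,\dots,m$, apply Lemma 7 to $(G_{i-1},R_{i-1})$ if the $i$th block is forward, and Lemma 9 if it is backward, in both cases with $k=k_i$. Call the resulting peeling $(A_i,R_i)$, and put $G_i=G_{i-1}-A_i$.

Let $A=A_1\cup\dots\cup A_m$ and $R'=R_m$. Then $(A,R')$ is a peeling of $(G,R)$, and $\chi(A)\le p+6q$.

Let $b_m=b\in R_m$. For $i=m,\dots,1$, the lemma used at step $i$ gives an oriented path from some $b_{i-1}\in R_{i-1}$ to $b_i$, with all vertices except $b_i$ in $A_i$. For a forward block, this path consists of $k_i$ forward arcs. For a backward block, it consists of zero or more forward arcs followed by exactly $k_i$ backward arcs.

The sets $A_i$ are disjoint and avoid $b$, so these paths concatenate to a path. The extra forward arcs from a backward step only lengthen the preceding forward block. ∎

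*Remark.* If the first block of $P$ is backward, the same construction works after discarding the initial forward arcs. Taking $R=V(G)$ shows that *every* digraph with $\chi>7m/2$ contains a subdivision of every oriented path with $m\ge1$ arcs.

## 4. Proof of Theorem 1

By Lemma 6(1), $D$ has a layer $W$, over a strong set $S$, with $\chi(W)>p+6q$. We may assume that $W$ is an in-layer. Otherwise, reverse all arcs of $D$ and of $C$, and also reverse the direction of traversal of $C$. Forward arcs then remain forward.

Let $G=D[W]$, and let $R$ and $Y$ be as in Lemma 6(2). Cut $C$ open at the first vertex of a forward block, or at any vertex if $C$ is directed. This gives an oriented path $P$ with $p$ forward and $q$ backward arcs, whose first arc is forward. Let $(A,R')$ be the peeling from Proposition 10.

Since $\chi(A)<\chi(W)$, we have $A\ne W$. As $R\cap A$ is a root set of $G[A]$, Lemma 6(2) gives a vertex $y\in Y\setminus A$. Choose a dipath in $G-A$ from some $b\in R'$ to $y$. Let $P^*$ be the subdivision of $P$ ending at $b$ given by Proposition 10, and let $r\in R$ be its first vertex.

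The vertex $y$ has an out-neighbour in $S$, the vertex $r$ has an in-neighbour in $S$, and $S$ is strong. So the dipath from $b$ to $y$ extends through $S$ to a dipath from $b$ to $r$. Its internal vertices lie outside $A\cup\{b\}$, and hence outside $P^*$. Adding this dipath to $P^*$ closes a cycle and only lengthens the first forward block. The result is the required subdivision of $C$. ∎

## 5. Proof of Theorem 2

We use the following theorem of Addario-Berry, Havet and Thomassé [2]: *for $n\ge4$, every digraph of chromatic number at least $n$ contains every oriented path with two blocks on $n$ vertices.* Grouping levels modulo $k$ and excluding crossing chords, as we do below, are familiar from [4, 6, 13].

It suffices to find a subdivision of $B=B(k,k;k)$. Suppose that $D$ contains none. The digraph $B$ is isomorphic to its converse. By Lemma 6(1), it is therefore enough to show that every in-layer $W$ over a strong set $S$ satisfies
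$$\chi(W)\le 2k^2+10k. \tag{1}$$

Let $R$ and $Y$ be as in Lemma 6(2). Apply Lemma 7 to $(D[W],R)$ to obtain a peeling $(A,R')$ with $\chi(A)\le k$. Put $G=D[W\setminus A]$, and let $T$ be a breadth-first spanning out-forest of $G$ whose roots are the vertices of $R'$.

Write $d(v)$ for the depth of $v$ in $T$, and $h(v)$ for the greatest length of a dipath of $T$ starting at $v$. Write $T[u,v]$ for the dipath of $T$ from $u$ to a descendant $v$. Every arc $uv$ of $G$ satisfies $d(v)\le d(u)+1$. We need two more observations.

* Every leaf $w$ of $T$, meaning a vertex with no children, belongs to $Y$. Otherwise $U=W\setminus\{w\}$ would contradict Lemma 6(2).
* For each $v\in V(G)$ there is a dipath $P_v$ from $R$ to $v$ of length at least $k$. It runs through $A$ to a root of $T$, and then follows $T$.

**Claim 1.** *There is no vertex $x\in V(G)$ with two dipaths $Q_1,Q_2$ in $G$ from $x$ to $Y$, each of length at least $k$, such that $Q_1,Q_2,P_x$ pairwise meet only in $x$.*

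*Proof.* Suppose otherwise. Let $s_i\in S$ be an out-neighbour of the last vertex of $Q_i$, and let $s_0\in S$ be an in-neighbour of the first vertex of $P_x$. In $D[S]$, take a dipath $M$ from $s_1$ to $s_0$, and a shortest dipath $M'$ from $s_2$ to $V(M)$. Let $y$ be the last vertex of $M'$.

Then $Q_1$ followed by $M[s_1,y]$, and $Q_2$ followed by $M'$, are dipaths from $x$ to $y$. Also $M[y,s_0]$ followed by $P_x$ is a dipath from $y$ to $x$. These three dipaths are internally disjoint and form a subdivision of $B$. ∎

**Claim 2.** *For every $j$, the set $Z=\{v:h(v)=j\}$ satisfies $\chi(Z)\le2k$.*

*Proof.* Otherwise, by [2], $G[Z]$ contains two dipaths of length $k$ that share only their first vertex $x$. Extend each along $T$ to a leaf. No vertex of $Z$ is an ancestor of another. So the two extended dipaths and $P_x$ pairwise meet only in $x$, contradicting Claim 1. ∎

**Claim 3.** *For every $c$, the set $X=\{v:h(v)\ge k,\ d(v)\equiv c \pmod k\}$ satisfies $\chi(X)\le9$.*

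*Proof.* Let $uv$ be an arc of $G[X]$. Suppose that neither end is an ancestor of the other. Let $Q_1$ be a longest dipath of $T$ from $u$, and let $Q_2$ be the arc $uv$ followed by a longest dipath of $T$ from $v$. These contradict Claim 1. Also $u$ is not an ancestor of $v$, because $d(v)\le d(u)+1$ and $k\ge2$. Hence $v$ is an ancestor of $u$.

Let $T_X$ be the out-forest on $X$ in which the parent of a vertex is its ancestor $k$ steps up in $T$, when this ancestor exists. Call a vertex *splitting* if it has at least two children in $T_X$. Let $\lambda(w)$ be the number of splitting proper ancestors of $w$ in $T_X$.

For an arc $uv$ of $G[X]$, let $v=w_0,w_1,\dots,w_m=u$ be the path in $T_X$. We show that no $w_i$ with $1\le i\le m-2$ is splitting. Suppose that such a $w_i$ has a child $w'\ne w_{i+1}$ in $T_X$. Let $x$ be the deepest common ancestor of $w'$ and $w_{i+1}$ in $T$. Consider these three dipaths:

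* $T[x,u]$ followed by the arc $uv$;
* a dipath that follows $T$ from $x$ through $w'$ to a leaf, passes through $S$, and then follows $P_v$;
* $T[v,x]$.

They are internally disjoint and each has length at least $k$. They form a subdivision of $B$, a contradiction.

Thus $\lambda(u)-\lambda(v)\in\{0,1,2\}$. Colouring by $\lambda$ modulo $3$ therefore separates the ends of every arc $uv$ with $\lambda(u)\ne\lambda(v)$.

Now delete from $T_X$ all arcs leaving splitting vertices. The components of what remains are dipaths, which we call *threads*. Every arc $uv$ of $G[X]$ with $\lambda(u)=\lambda(v)$ has both ends on one thread.

Suppose that distinct vertices $v_1,v_2,u_1,u_2$ occur in this order on a thread, and that $u_1v_1$ and $u_2v_2$ are arcs. Then the arc $u_1v_1$ followed by $T[v_1,v_2]$, and $T[u_1,u_2]$ followed by the arc $u_2v_2$, are dipaths from $u_1$ to $v_2$. Together with $T[v_2,u_1]$ they form a subdivision of $B$, again a contradiction.

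So no two arcs cross in the order of a thread. The vertices of each thread therefore induce a subdigraph of $G$ whose underlying graph is outerplanar, and hence $3$-colourable. Pairing these colourings with $\lambda$ modulo $3$ gives $\chi(X)\le9$. ∎

The set $W$ is the union of $A$, the $k$ sets in Claim 2 with $0\le j<k$, and the $k$ sets in Claim 3. Hence $\chi(W)\le k+2k^2+9k$, which is (1). ∎

## 6. Limits of the results

**Proof of Corollary 3.** Sufficiency follows from Theorems 1 and 2.

Conversely, let $F'$ be obtained from $F$ by subdividing every arc once, and suppose that $F'$ is forced. Consider the strong tournament on $v_1,\dots,v_N$ with arcs $v_iv_{i+1}$, and $v_jv_i$ for $j>i+1$. For large $N$, it contains a subdivision $F''$ of $F'$.

Let $v_a$ and $v_b$ be the vertices of $F''$ of least and greatest index. Since $F''$ is strong, it contains the dipath $v_av_{a+1}\dots v_b$, which spans it. Every arc of $F''$ has an end of total degree two. For an arc outside the spanning dipath, that end must be $v_a$ or $v_b$, and each of these can serve for only one such arc. So $F''$, and hence $F$, has at most one more arc than it has vertices.

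An ear decomposition now shows that $F$ is a directed cycle, a $(2+1)$-bispindle, or two directed cycles sharing exactly one vertex. To exclude the last case, take a large transitive tournament and reverse the arc from its source to its sink. The result is strong, and every directed cycle in it uses the reversed arc. ∎

**Proof of Proposition 4.** The construction is in the spirit of Burling's graphs. Fix $c\ge1$. We build a rooted tree in which every vertex $v$ carries a sequence $\sigma(v)$ of ancestors of $v$, ordered by depth and ending with $v$ itself. The root $r$ has $\sigma(r)=(r)$.

Suppose that $v$ has depth less than $2^c-1$ and $\sigma(v)=(s_1,\dots,s_m)$. For each $i\in\{1,\dots,m\}$, give $v$ a child $w$ with $\sigma(w)=(s_1,\dots,s_i,w)$, and add arcs from $s_i,\dots,s_m$ to $w$. All arcs go from ancestors to descendants, and they include the tree arcs. So the resulting digraph is acyclic and has a spanning out-tree.

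*Chromatic number.* Fix a proper colouring. We prove the following by induction on $j\le c$: every vertex $v$ of depth at most $2^c-2^j$ has a descendant, at most $2^j-1$ levels deeper, whose sequence is $\sigma(v)\alpha$ with $\alpha$ using at least $j$ colours.

For $j=1$, take the child with $i=m$. For the step from $j$ to $j+1$, apply the hypothesis twice to reach a vertex with sequence $\sigma(v)\alpha\beta$, where $\alpha$ and $\beta$ each use at least $j$ colours. We are done unless they use the same $j$ colours. In that case, take the child $w$ of this vertex with $\sigma(w)=\sigma(v)\alpha w$. It is adjacent to all of $\beta$, so $\alpha w$ uses $j+1$ colours. Taking $v=r$ and $j=c$ gives $\chi\ge c$.

*Cycles.* Let $C$ be an oriented cycle in the digraph, and let $u$ be a vertex of $C$ of least depth. Its two neighbours $a,b$ on $C$ are out-neighbours. Name them so that $b$ is not a descendant of $a$. Let $Z$ be the set of proper descendants of $a$.

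By construction, every vertex outside $Z$ with a neighbour in $Z$ belongs to $\sigma(a)$. Since $u$ is an in-neighbour of $a$, every entry of $\sigma(a)$ other than $a$ is $u$ or an ancestor of $u$. So the path $C-\{u,a\}$ avoids $\sigma(a)$. It contains $b\notin Z$, and hence avoids $Z$ altogether. Therefore no arc of $C$ leaves $a$, and $ua$ is a block of length one. ∎
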